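\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Optimal Mean Response Time of\\ Power of $d$ Load Balancing near Critical Load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a power of $d$ system every job must join one of $d$ randomly probed servers. Suppose that jobs have exponential sizes, join the least loaded probed server (the LL($d$) rule) and are served in order of arrival. Hellemans and Van Houdt showed that the mean waiting time of a large system then grows like $\frac{1}{d-1}\log\frac{1}{1-\lambda}$ as the load $\lambda$ approaches one. We ask for the smallest mean response time that any combination of dispatching and scheduling can achieve with the same probes.

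For exponential job sizes the answer is $\log_d\log\frac1{1-\lambda}+O(1)$. No policy does better, for any number of servers, even if it knows the state of the whole system and the size of the arriving job. LL($d$) with shortest remaining processing time (SRPT) scheduling attains this value as the number of servers tends to infinity.

For every job size distribution with finite variance, we show that the mean response time of LL($d$) with SRPT is asymptotic to the number of steps that an explicit scalar recursion needs to reach a multiple of $\log\frac1{1-\lambda}$. This is asymptotically within a factor two of the optimum. It is asymptotically optimal for all light-tailed sizes and for Weibull, lognormal and Pareto sizes. The growth ranges from logarithmic for bounded sizes to the iterated logarithm $\log^*\frac1{1-\lambda}$ for lognormal and Pareto sizes. The results also cover batch arrivals and a random number of probes.
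\end{abstract}

\section{Introduction}

Large server farms spread their jobs over many queues, and a dispatcher can rarely afford to inspect more than a few of them. Under power of $d$ load balancing it probes $d$ random servers for each job and sends the job to one of these. Two decisions then determine the delay: which probed server receives the job, and in which order each server works through its queue. The best known answers to the first are SQ($d$), which picks the shortest queue \cite{Mit,VDK}, and LL($d$), which picks the least workload \cite{BLP,HVH18}. For the second, most of the theory assumes first come first served (FCFS).

A natural test for a policy is to let the number of servers $N$ tend to infinity and then let the load $\lambda$ approach one. Write
\[
\ell=\log\frac{1}{1-\lambda},
\]
and let the job sizes be exponential with mean one. Mitzenmacher \cite{Mit} proved that the mean delay of SQ($d$) is asymptotic to $\ell/\log d$. Hellemans and Van Houdt \cite{HVH} obtained $\ell/(A-1)$ for a family of least loaded rules, where $A$ is the mean number of probes per job. They proposed the coefficient of $\ell$ as a way to compare policies under high load. This raises the question of how well the \emph{best} policy performs.

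A system that can measure workloads often knows its job sizes. Its servers can then use SRPT, which minimizes the number of jobs present for every arrival sequence \cite{Sch}. The heavy traffic behaviour of SRPT is understood for a single server \cite{Ban,LWZ}. For a fixed number of servers, Grosof, Scully and Harchol-Balter \cite{GSH} showed how to modify a dispatching rule so that it becomes heavy traffic optimal with SRPT. For power of $d$ dispatching with SRPT, the closest work we know is the simulation study of Mitzenmacher and Dell'Amico \cite{MD}, which leaves the analysis open. We know of no earlier result on the growth rate of the delay in this system, and of no lower bound that covers all dispatching and scheduling rules. One obstacle is that the state of an SRPT server is a list of remaining sizes, so that the scalar differential equation behind \cite{HVH} no longer determines the delay.

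In this paper we determine the optimum. Let $R^*_\lambda$ be the infimum of the mean response time over all system sizes and all policies that send each job to one of its $d$ probed servers. For exponential job sizes we prove that
\begin{equation}\label{eq:intro}
R^*_\lambda=\log_d\log\frac{1}{1-\lambda}+O(1),
\end{equation}
and that LL($d$) with SRPT attains this value as $N\to\infty$. The optimal delay is thus exponentially smaller than the delay under FCFS, and it is reached by a rule that looks only at the total workloads of the probed servers. Formula \eqref{eq:intro} resembles the maximum load $\log_d\log n+O(1)$ of Azar, Broder, Karlin and Upfal \cite{ABKU}, who also proved their greedy rule optimal. Here, however, the double logarithm describes a typical server, and it is a function of the load.

For a general job size $X$ with mean one, let $\theta>0$ solve $\theta=d(1-\E e^{-\theta X})$, and let $\sigma(z)$ be the size that a job exceeds with probability $e^{-\theta z}$. We show that if $\E X^2<\infty$, then the mean response time of LL($d$) with SRPT is asymptotic to the number of iterations of
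\begin{equation}\label{eq:map}
z\longmapsto z+\sigma(z)
\end{equation}
needed to get from $1$ to $\ell/\theta$. A second recursion of the same form gives a lower bound for all policies. The two counts are within a factor two of each other, and they agree asymptotically for the usual job size distributions (see Table \ref{tab}).

The main idea is easiest to see for exponential sizes, where $\theta=d-1$. Suppose that a server holds an amount $z$ of work in jobs of size at most $x$. Even if it wins every job that probes it, it can exhaust this work with probability about $e^{-\theta z}$. But the small jobs need all of the capacity except for a fraction of roughly $e^{-x}+1-\lambda$. A typical server must therefore hold at least $\min(x,\ell)/\theta$ work in jobs of size at most $x$, \emph{for every $x$}. Now list its jobs in increasing order of size. Until the total reaches $\ell/\theta$, each job can be at most $\theta$ times the total of the smaller ones. The total then grows by a factor of at most $1+\theta=d$ per job, so about $\log_d\ell$ jobs are needed. Conversely, LL($d$) keeps the total workload close to $\ell/\theta$, and we show that this alone makes all of these constraints nearly tight.

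We use three known tools: the rate conservation law \cite{Miy}, the comparison of an SRPT queue with a queue that receives only the small jobs \cite{SM,GKP,BBP}, and the asymptotic independence of workloads under least loaded dispatching \cite{BLP,SS}. We make no independence assumption on the SRPT queues.

Section \ref{sec:general} contains the model, the main results, their evaluation for specific distributions and the proof of a general theorem that holds for every $N$ and every dispatching rule. Section \ref{sec:LL} supplies the one estimate that is specific to the least loaded rules. Section \ref{sec:const} sharpens the error term to a constant for exponential and heavy-tailed sizes. Section \ref{sec:concl} concludes and lists what remains open.

\section{General Result}\label{sec:general}

\subsection{The Model}\label{sec:model}

There are $N$ servers of unit speed. Batches of $K$ jobs arrive as a Poisson process of rate $\lambda N/K$, with $\lambda\in[1/2,1)$. Job sizes are independent copies of a variable $X>0$ with $\E X=1$, and $\bar G(x)=\P(X>x)$. Each batch independently draws an integer $D$ with $K\le D\le m$, where $m\le N$ is a constant, and probes $D$ distinct servers chosen uniformly at random. The dispatcher immediately selects $K$ of the probed servers. The $K$ jobs are matched to the selected servers uniformly at random and never migrate. We assume that the mean number of probes per job satisfies
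\[
A=\E[D]/K>1 .
\]
The main case is $K=1$ and $D=d$, where $A=d$.

A \emph{policy} consists of a dispatching rule and a scheduling rule. It may use the entire history of the system, the sizes of the arriving jobs and randomization, and its servers may preempt or idle. It has no knowledge of future arrivals. We consider policies in a stationary regime: the system is jointly stationary with the arrivals, it holds finitely many jobs, and the arrivals after time $t$ are independent of the history up to $t$.

The rule that selects the $K$ probed servers with the least workload is called LL. It includes the rules LL($d$), LL($d,K$) and LL($d_1,\dots,d_n,p_1,\dots,p_n$) of \cite{HVH}, for which $A$ equals $d$, $d/K$ and $\sum_ip_id_i$, respectively.

We tag one server uniformly at random. Let $Q$ be its number of jobs, and let $L$ be its workload. If the policy idles, $L$ denotes the workload the server would have without idling (see \eqref{eq:U}). Let $R$ be the response time of an arbitrary job, so that $\E Q=\lambda\E R$ by Little's law. Throughout, $C$ and $c$ denote positive constants that may change from line to line. Like the constants in $O(\cdot)$, they depend only on $K$, $m$ and the laws of $X$ and $D$.

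\subsection{Statement and Application of the Main Result}

Since $A>1$, there is a unique $\theta>0$ with
\begin{equation}\label{eq:theta}
A\int_0^\infty e^{-\theta a}\bar G(a)\,da=1 .
\end{equation}
For exponential sizes $\theta=A-1$. Put
\[
h=\frac{\ell}{\theta}=\frac1\theta\log\frac1{1-\lambda}.
\]
For $z>0$ define the quantiles
\[
\sigma(z)=\inf\{x\ge0:\bar G(x)\le e^{-\theta z}\},\qquad
\hat\sigma(z)=\inf\{x\ge0:\E[X;X>x]\le e^{-\theta z}\}.
\]
Both functions are finite and nondecreasing. We have $0<\sigma\le\hat\sigma$, because $\E[X;X>x]\ge\bar G(x)$. By right continuity,
\begin{equation}\label{eq:quant}
\bar G(\sigma(z))\le e^{-\theta z}\le\P(X\ge\sigma(z)),\qquad \E[X;X>\hat\sigma(z)]\le e^{-\theta z}.
\end{equation}
Define the step count $\nu=\nu(\lambda)$ by
\begin{equation}\label{eq:orbit}
z_0=1,\qquad z_{k+1}=z_k+\sigma(z_k),\qquad \nu=\min\{k:z_k>h\}.
\end{equation}
Define $\hat z_k$ and $\hat\nu$ in the same way, with $\hat\sigma$ in place of $\sigma$. Then $\hat\nu\le\nu\le Ch$, and $\hat\nu\to\infty$ as $\lambda\to1^-$.

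\begin{theorem}\label{thm:gen}
The following bounds hold for every $N$, every $\lambda\in[1/2,1)$ and every policy.
\begin{enumerate}
\item[(a)] $\E R\ge\hat\nu-C\log(2+\hat\nu)$.
\item[(b)] $\E R\ge\nu-C\log(2+\nu)-C\,\E|L-h|$.
\item[(c)] If the servers use SRPT and each of them has been empty at arbitrarily early times, then
\[
\E R\le\nu+C\log(2+\nu)+C\,\E(L-h)^++Ch^2/N .
\]
\end{enumerate}
\end{theorem}

Part (a) is the universal lower bound. Parts (b) and (c) say that, with SRPT, any dispatching rule that keeps the workload near $h$ has mean response time about $\nu$. The two step counts are related as follows.

\begin{lemma}\label{lem:compare}
If $\E X^2<\infty$, then $\nu\le2\hat\nu+C$. If $\E\exp(X^\beta)<\infty$ for some $\beta>0$, then $\nu/\hat\nu\to1$ as $\lambda\to1^-$.
\end{lemma}
\begin{proof}
See Appendix \ref{app}.
\end{proof}

Let $R^*_\lambda$ be the infimum of $\E R$ over all $N$ and all policies. Let $\underline R_\lambda$ and $\overline R_\lambda$ be the lower and upper limits, as $N\to\infty$, of $\E R$ under LL with SRPT. Clearly $R^*_\lambda\le\underline R_\lambda\le\overline R_\lambda$.

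\begin{theorem}\label{thm:LL}
Suppose that $\E X^2<\infty$. Then
\[
\nu-C\log(2+\nu)\le\underline R_\lambda\le\overline R_\lambda\le\nu+C\log(2+\nu),
\qquad\text{and}\qquad
\limsup_{\lambda\to1^-}\frac{\overline R_\lambda}{R^*_\lambda}\le2 .
\]
If $\E\exp(X^\beta)<\infty$ for some $\beta>0$, then $\overline R_\lambda/R^*_\lambda\to1$ as $\lambda\to1^-$.
\end{theorem}
\begin{proof}
Proposition \ref{prop:LL} below shows that under LL the system empties at arbitrarily early times and $\limsup_N\E|L-h|\le C$. The first claim then follows from Theorem \ref{thm:gen}(b) and (c). The others follow from Theorem \ref{thm:gen}(a) and Lemma \ref{lem:compare}.
\end{proof}

In two important cases LL with SRPT is optimal up to an additive constant. We write $\log^*x$ for the number of times the logarithm must be applied to $x$ to obtain a value of at most one.

\begin{theorem}\label{thm:const}
As $\lambda\to1^-$, each of $R^*_\lambda$, $\underline R_\lambda$ and $\overline R_\lambda$ equals
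\begin{enumerate}
\item[(a)] $\displaystyle\log_A\log\frac1{1-\lambda}+O(1)$, if the job sizes are exponential;
\item[(b)] $\displaystyle\log^*\frac1{1-\lambda}+O(1)$, if $\E X^2<\infty$ and, for some $p>0$, $\bar G(x)\ge\exp(-(\log x)^p)$ for all large $x$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:const}. Case (b) includes the lognormal distributions and the Pareto distributions with finite variance. For these, the number of probes affects only the bounded term.

\subsection{Computation of the Limit}

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
Job sizes & Asymptotic value of $R^*_\lambda$ and $\overline R_\lambda$\\
\midrule
Bounded, with essential supremum $b$ & $\ell/(b\theta)$\\[4pt]
$-\log\bar G(x)\sim(x/b)^\beta$ with $\beta>1$ & $\dfrac{\beta}{(\beta-1)b\theta}\,\ell^{\,1-1/\beta}$\\[10pt]
$-\log\bar G(x)\sim x/b$ (phase-type, gamma) & $\log\ell\,/\log(1+b\theta)$\\[4pt]
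$-\log\bar G(x)\sim(x/b)^\beta$ with $0<\beta<1$ & $\log\log\ell\,/\log(1/\beta)$\\[4pt]
Lognormal, or Pareto with finite variance & $\log^*\ell$\\
\bottomrule
\end{tabular}
\caption{The optimal mean response time as $\lambda\to1^-$, with $\ell=\log\frac1{1-\lambda}$.}
\label{tab}
\end{table}

\begin{corollary}
The asymptotics in Table \ref{tab} hold.
\end{corollary}
\begin{proof}
The last row is Theorem \ref{thm:const}(b). In the other rows Theorem \ref{thm:LL} gives $R^*_\lambda\sim\overline R_\lambda\sim\nu$, so we only need to evaluate $\nu$. For bounded sizes $z_{k+1}-z_k\to b$. In the remaining rows $\sigma(z)\sim b(\theta z)^{1/\beta}$, and as $k\to\infty$
\begin{align*}
z_{k+1}^{1-1/\beta}-z_k^{1-1/\beta}&\to(1-1/\beta)\,b\,\theta^{1/\beta}&&\text{if }\beta>1,\\
\log z_{k+1}-\log z_k&\to\log(1+b\theta)&&\text{if }\beta=1,\\
\log\log z_{k+1}-\log\log z_k&\to\log(1/\beta)&&\text{if }\beta<1.
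\end{align*}
Summing these increments until $z_k$ passes $h=\ell/\theta$ gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}

We first estimate how much work the tagged server holds in small jobs, and then turn these estimates into a count of its jobs.

For $x\in(0,\infty]$, let $J_x[s,t]$ be the total size of the jobs of original size at most $x$ that join the tagged server during $[s,t]$. Put
\begin{equation}\label{eq:U}
U_x(t)=\sup_{s\le t}\big(J_x[s,t]-(t-s)\big),\qquad L=U_\infty .
\end{equation}
Thus $U_x$ is the workload of a unit speed queue that receives only those jobs. It is nondecreasing in $x$. Define $U_{x-}$ in the same way from the jobs of size less than $x$.

Let $V_x$ be the total remaining size of the jobs at the tagged server whose \emph{remaining} size is at most $x$. The server performs at most $t-s$ work during $[s,t]$, so under every scheduling rule
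\begin{equation}\label{eq:UV}
U_x\le V_x<\infty .
\end{equation}
The difference $L-U_x$ is nonnegative. It jumps by the job size when a job larger than $x$ joins. It decreases at unit rate while it is positive and $U_x=0$, and it is constant otherwise. The same holds for $L-U_{x-}$, with jobs of size at least $x$.

We use three facts about the stationary regime.

\begin{enumerate}
\item[(F1)] If a bounded stationary process decreases at some rate between arrivals and jumps only at arrivals, then its mean rate of decrease equals the expected sum of its jumps per unit time. This holds because its expected increment is zero.

\item[(F2)] Let $\varphi_t(\cdot)\ge0$ be a stationary random function determined by the history before $t$. Sum $\varphi_t(\text{size})$ over the jobs that join the tagged server, where $t$ is the arrival time. The expected sum per unit time is at most $A\,\E\varphi_0(X)$, with $X$ independent of the history. Indeed, the tagged server is probed at Poisson rate $\lambda A\le A$, and if it is selected it receives a uniformly chosen job of the batch.

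\item[(F3)] Let $\mathcal S_t$ be a stationary set of servers, determined by the history before $t$, that contains the tagged server with probability $p$. Jobs of size at least $x$ join the tagged server while it is in $\mathcal S_t$ at a rate of at least
\[
\lambda\,\P(X\ge x)\,\big((p-m/N)^+\big)^m .
\]
Indeed, a batch whose probes all fall in $\mathcal S_t$ must go to $\mathcal S_t$. This has conditional probability at least $((|\mathcal S_t|/N-m/N)^+)^m$, and Jensen's inequality gives the bound.
\end{enumerate}

\begin{lemma}\label{lem:renewal}
Let $f:[0,\infty)\to[0,1]$ be measurable and let $\eta\ge0$. If
\[
f(y)\le\eta(1+y)+A\int_0^yf(y-a)\bar G(a)\,da\qquad\text{for all }y\ge0,
\]
then $f(y)\le C\eta e^{\theta y}$.
\end{lemma}
\begin{proof}
By \eqref{eq:theta}, $\mu(da)=Ae^{-\theta a}\bar G(a)\,da$ is a probability measure. With $g(y)=e^{-\theta y}f(y)$ and $\phi(y)=(1+y)e^{-\theta y}$, the hypothesis reads $g\le\eta\phi+g*\mu$. Since $g*\mu^{*j}(y)\le\mu^{*j}[0,y]\to0$, iteration gives $g\le\eta\,\phi*\mathcal U$, where $\mathcal U=\sum_{j\ge0}\mu^{*j}$. The renewal measure $\mathcal U$ gives mass at most $\mathcal U[0,1]<\infty$ to every unit interval. Hence $\phi*\mathcal U\le\mathcal U[0,1]\sum_{j\ge0}\sup_{[j,j+1]}\phi<\infty$.
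\end{proof}

The next lemma says that no policy can make the work in small jobs much smaller than a certain level.

\begin{lemma}\label{lem:left}
For $y\ge0$, $0<z\le h$ and $t\ge0$,
\begin{align}
\P(L\le y)&\le Ce^{\theta(y-h)},\label{eq:leftL}\\
\P\big(U_{\hat\sigma(z)}\le z-t\big)&\le Ce^{-\theta t}.\label{eq:leftU}
\end{align}
\end{lemma}
\begin{proof}
Fix $x\in(0,\infty]$ and let $f(y)=\P(U_x\le y)$. The process $\min(U_x,y)$ decreases at unit rate when $0<U_x\le y$. When a job of size $X\le x$ joins, it jumps by $\min(X,(y-U_x)^+)$. We apply (F1) in two ways. First, letting $y\to\infty$ gives $1-f(0)=\lambda\E[X;X\le x]$, so that
\[
f(0)\le1-\lambda+\E[X;X>x].
\]
Second, (F2) gives
\[
f(y)-f(0)\le A\,\E\min\big(X,(y-U_x)^+\big)=A\int_0^yf(y-a)\bar G(a)\,da .
\]
By Lemma \ref{lem:renewal}, $f(y)\le Cf(0)e^{\theta y}$. For $x=\infty$ we have $f(0)=1-\lambda=e^{-\theta h}$. For $x=\hat\sigma(z)$ we have $f(0)\le2e^{-\theta z}$, by \eqref{eq:quant} and $z\le h$.
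\end{proof}

The next two lemmas show that $U_{\sigma(z)}$ is at least about $z$, and $U_{\sigma(z)-}$ at most about $z$, whenever $L$ is close to $h$.

\begin{lemma}\label{lem:lower}
For $0<z\le h$ and $t\ge0$,
\[
\P\big(U_{\sigma(z)}<z-|L-h|-t\big)\le Ce^{-\theta t}.
\]
\end{lemma}
\begin{proof}
Write $x=\sigma(z)$, $U=U_x$ and $B=L-U$. Fix $b\ge0$, let $I=(b,b+1]$, and put $f(y)=\P(U\le y,\,B\in I)$.

The process $\min((B-b)^+,1)$ decreases at unit rate when $U=0$ and $B\in I$. It jumps by at most one, and only when a job larger than $x$ joins. So (F1) and (F2) give $f(0)\le A\bar G(x)$.

Next consider $\min(U,y)\1\{B\in I\}$. This process is continuous between arrivals, because $B$ then moves only while $U=0$. It decreases at unit rate when $0<U\le y$ and $B\in I$. A job of size $X\le x$ raises it by $\min(X,(y-U)^+)\1\{B\in I\}$, and a larger job raises it by at most $y$. Therefore
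\[
f(y)-f(0)\le A\int_0^yf(y-a)\bar G(a)\,da+A\bar G(x)\,y .
\]
Lemma \ref{lem:renewal} and \eqref{eq:quant} now give
\begin{equation}\label{eq:joint}
\P\big(U\le y,\ B\in(b,b+1]\big)\le Ce^{\theta(y-z)}\qquad\text{for all }b\ge0,\ y\in\mathbb R .
\end{equation}

Suppose that $U<z-|L-h|-t$. Then $B=L-U>h-z+t\ge0$. Adding $U=L-B$ to the assumed inequality also gives $2U<z-t+h-B$. So if $B-(h-z+t)\in(j,j+1]$ for an integer $j\ge0$, then $U<z-t-j/2$. By \eqref{eq:joint}, the probability in question is at most $\sum_{j\ge0}Ce^{-\theta(t+j/2)}$.
\end{proof}

From now on, $\gamma=\theta/m$.

\begin{lemma}\label{lem:upper}
For $z\ge1$ and $t\ge0$,
\[
\P\big(U_{\sigma(z)-}\ge z+(L-h)+t\big)\le Ce^{-\gamma t}+m/N ,
\]
and this probability is zero if $t\ge h$.
\end{lemma}
\begin{proof}
Write $x=\sigma(z)$, $B=L-U_{x-}$ and $b=h-z-t$. We must bound $p=\P(B\le b)$. This is zero if $b<0$, so assume that $b\ge0$.

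Consider the process $\min(B,b+\sigma(1))$. It decreases only when $U_{x-}=0$ and $B\le b+\sigma(1)$, and then $L=B\le b+\sigma(1)$. By \eqref{eq:leftL}, its mean rate of decrease is at most $Ce^{\theta(b-h)}=Ce^{-\theta(z+t)}$.

All its jumps are nonnegative. It jumps by at least $\sigma(1)$ whenever a job of size at least $x$ joins while $B\le b$. Apply (F3) to the set of servers for which $B\le b$. Together with (F1) and \eqref{eq:quant}, this gives
\[
\sigma(1)\,\lambda\,e^{-\theta z}\big((p-m/N)^+\big)^m\le Ce^{-\theta(z+t)} .
\]
Hence $p\le m/N+Ce^{-\theta t/m}$.
\end{proof}

The only properties of SRPT that we need are in the following lemma. Its first part rests on the known inequality $V_x\le U_x+x$ (see \cite{GKP,BBP}), whose short proof we include.

\begin{lemma}\label{lem:srpt}
Assume the hypotheses of Theorem \ref{thm:gen}(c). Let $s_1\le\dots\le s_Q$ be the remaining sizes at the tagged server, so that $L=s_1+\dots+s_Q$. Then
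\begin{equation}\label{eq:ahead}
s_1+\dots+s_{i-1}\le U_{s_i}\qquad\text{for }1\le i\le Q .
\end{equation}
Moreover, the number $Q_0$ of jobs with remaining size at most $1/(2A)$ satisfies $\E Q_0\le C$.
\end{lemma}
\begin{proof}
Fix a time $t$ and a size $x$ with $V_x(t)>0$. Let $t-u$ be the start of the current period during which $V_x>0$. Throughout $[t-u,t]$ the server works on jobs of remaining size at most $x$. Larger jobs receive no service in this period. So at most one job contributes to $V_x$ in this period without having arrived in it with size at most $x$, namely a job whose remaining size reached $x$ at time $t-u$. Hence
\[
V_x(t)\le x+J_x[t-u,t]-u\le x+U_x(t).
\]
This holds for all $x$ simultaneously. Taking $x=s_i$ and using $V_{s_i}\ge s_1+\dots+s_i$ proves \eqref{eq:ahead}.

Now take $x=1/(2A)$, and let $\Pi(v)$ be the number of probes of the tagged server during $[t-v,t]$. If $Q_0>0$, the same argument gives $Q_0\le1+\Pi(u)$ and $u\le x(1+\Pi(u))$. So $Q_0>j$ implies that $\Pi(x(1+i))\ge i$ for some $i\ge j$. The variable $\Pi(x(1+i))$ is Poisson with mean at most $(1+i)/2$. Therefore $\P(Q_0>j)\le Ce^{-cj}$.
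\end{proof}

We can now count jobs. For a real vector $\delta=(\delta_0,\dots,\delta_{n-1})$ write
\[
\Lambda(\delta)=\log\Big(2+\sum_{k<n}e^{\gamma\delta_k}\Big).
\]
Suppose that random variables $\Xi_0,\dots,\Xi_{n-1}$ satisfy $\E(\Xi_k-t)^+\le Ce^{-\gamma t}+\eta$ for all $t\ge0$. Then, whatever their joint law,
\begin{equation}\label{eq:max}
\E\max_{k<n}(\Xi_k+\delta_k)^+\le C\Lambda(\delta)+n\eta .
\end{equation}
To see this, put $t_0=\Lambda(\delta)/\gamma$, which is at least $\max(\delta_k,0)$ for every $k$, and bound the maximum by $t_0+\sum_k(\Xi_k-(t_0-\delta_k))^+$. An empty maximum is taken to be zero.

\begin{proposition}\label{prop:count}
Let $1\le z_0\le\dots\le z_{n-1}$ be arbitrary, and put $S_k=\sum_{j<k}\sigma(z_j)$ and $\hat S_k=\sum_{j<k}\hat\sigma(z_j)$. The following hold with constants that do not depend on this sequence.
\begin{enumerate}
\item[(a)] If all $z_k\le h$, then $\E Q\ge n-C\Lambda(\hat S-z)$.
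\item[(b)] If all $z_k\le h$, then $\E Q\ge n-C\Lambda(S-z)-C\,\E|L-h|$.
\item[(c)] If $S_n\ge h-1$ and the hypotheses of Theorem \ref{thm:gen}(c) hold, then
\[
\E Q\le n+C\Lambda(z-S)+C\,\E(L-h)^++Cnh/N .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $a_k=\hat\sigma(z_k)$ and $Y=\max_{k<n}(\hat S_k-U_{a_k})^+$. Add $\lfloor Y/\sigma(1)\rfloor+1$ fictitious jobs of size $\sigma(1)\le a_0$ to those at the tagged server. By \eqref{eq:UV}, for each $k<n$ the jobs of remaining size at most $a_k$ in the enlarged collection have total size greater than $\hat S_k$.

List the enlarged collection in increasing order as $r_0\le r_1\le\cdots$. We claim that $r_k$ exists and $r_k\le a_k$ for every $k<n$. If this holds for all smaller indices, then $r_0+\dots+r_{k-1}\le\hat S_k$. These jobs therefore do not exhaust the jobs of size at most $a_k$, which proves the claim. It follows that
\[
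Q\ge n-1-Y/\sigma(1).
\]
Apply \eqref{eq:max} with $\Xi_k=z_k-U_{a_k}$, $\delta_k=\hat S_k-z_k$ and $\eta=0$. By \eqref{eq:leftU} we obtain $\E Y\le C\Lambda(\hat S-z)$.

(b) Repeat the argument with $a_k=\sigma(z_k)$ and $Y=\max_{k<n}(S_k-U_{a_k})^+$. With $\Xi_k=z_k-|L-h|-U_{a_k}$ we have
\[
Y\le|L-h|+\max_{k<n}(\Xi_k+S_k-z_k)^+ .
\]
Now use Lemma \ref{lem:lower} and \eqref{eq:max}.

(c) Let $a_k=\sigma(z_k)$ and
\[
Y=\max\Big\{(L-S_n)^+,\ \max_{k<n}(U_{a_k-}-S_k)^+\Big\}.
\]
Remove the jobs at the tagged server in increasing order of remaining size, until the removed work exceeds $Y$ or no job is left. This removes at most $Q_0+2AY+1$ jobs.

List the remaining jobs as $r_0\le r_1\le\cdots$. We claim that $r_k\ge a_k$ whenever $k<n$ and $r_k$ exists. If this holds for all smaller indices, then the jobs preceding $r_k$ in the original order have total size greater than $Y+S_k\ge U_{a_k-}$. If $r_k<a_k$, then \eqref{eq:ahead} would bound the same total by $U_{r_k}\le U_{a_k-}$. This contradiction proves the claim.

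If more than $n$ jobs remained, the total work would exceed $Y+S_n\ge L$, which is impossible. Hence
\[
Q\le n+1+Q_0+2AY .
\]
With $\Xi_k=U_{a_k-}-z_k-(L-h)$, and using $S_n\ge h-1$, we have
\[
Y\le1+(L-h)^++\max_{k<n}(\Xi_k+z_k-S_k)^+ .
\]
Lemma \ref{lem:upper} gives $\E(\Xi_k-t)^+\le Ce^{-\gamma t}+mh/N$. The result follows from \eqref{eq:max} and Lemma \ref{lem:srpt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
For (a), apply Proposition \ref{prop:count}(a) to $\hat z_0,\dots,\hat z_{\hat\nu-1}$. For this sequence $\hat z_k-\hat S_k=1$, so that $\Lambda\le\log(2+\hat\nu)$. For (b) and (c), apply the corresponding parts of the proposition to the sequence \eqref{eq:orbit} with $n=\nu$. Here $z_k-S_k=1$ and $S_\nu>h-1$, so that $\Lambda\le C\log(2+\nu)$. Finally, Little's law gives $\E Q\le\E R\le(1+2(1-\lambda))\E Q$, and $(1-\lambda)\nu\le C$.
\end{proof}

\section{LL($d$), LL($d,K$) and LL($d_1,\dots,d_n,p_1,\dots,p_n$)}\label{sec:LL}

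It remains to show that LL keeps the workload near $h$. The workloads under LL do not depend on the scheduling rule, as long as the servers do not idle. We use the following result of Shneer and Stolyar \cite[Section 5, Theorem 1 and Corollary 2]{SS}, which for LL($d$) goes back to Bramson, Lu and Prabhakar \cite{BLP}.

\begin{quote}
Under LL with $\lambda<1$, the workload process is positive recurrent for every $N$ and regenerates when the system empties. As $N\to\infty$, the stationary workloads of any fixed number of servers converge in distribution to independent copies of a finite random variable.
\end{quote}

The SRPT queues are determined by the arrivals since the last regeneration. So LL with SRPT has a stationary regime, and in it the system has been empty at arbitrarily early times.

\begin{proposition}\label{prop:LL}
If $\E X^2<\infty$, then under LL we have $\limsup_{N\to\infty}\E|L-h|\le C$ for all $\lambda\in[1/2,1)$.
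\end{proposition}

For exponential sizes, the leading order $\E L\sim h$ is the result of \cite{HVH}. For LL($d$), the equation \eqref{eq:fp} used below appears in \cite{HVH18}.

\begin{proof}
By \eqref{eq:leftL} we have $\E(h-L)^+\le C$, so it suffices to bound $\E(L-h)^+$.

\emph{Step 1: the limit equation.} Let $F_N$ be the distribution function of $L$ and let $F$ be its limit. Let $M$ be the workload that an arbitrary job finds at the server it joins. Under LL the size of the job is independent of $M$. Applying (F1) to $\min(L,w)$ gives
\[
F_N(w)=1-\lambda+\lambda\int_0^w\bar G(a)\,\P(M\le w-a)\,da ,
\]
or equivalently
\begin{equation}\label{eq:tail}
1-F_N(w)=\lambda\int_w^\infty\bar G(a)\,da+\lambda\int_0^w\bar G(a)\,\P(M>w-a)\,da .
\end{equation}
Since LL selects the least loaded servers, $\P(M>u)\le1-F_N(u)$. Iterating \eqref{eq:tail} then bounds $1-F_N$ by the workload tail of the M/G/1 queue with load $\lambda$. This tail does not depend on $N$ and has integral $\lambda\E X^2/(2(1-\lambda))$. Dominated convergence yields
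\[
\lim_{N\to\infty}\E(L-h)^+=\int_h^\infty(1-F(w))\,dw .
\]

Asymptotic independence gives $\P(M\le u)\to H(F(u))$ for almost every $u$, where
\[
H(p)=\frac1K\,\E\min\big(K,\mathrm{Bin}(D,p)\big).
\]
Hence
\begin{equation}\label{eq:fp}
F(w)=1-\lambda+\lambda\int_0^w\bar G(a)\,H(F(w-a))\,da,\qquad w\ge0 .
\end{equation}
The polynomial $H$ is concave on $[0,1]$, because $H'(p)=\E[D\,\1\{\mathrm{Bin}(D-1,p)<K\}]/K$ is nonincreasing. Also $H(0)=0$, $H(1)=1$ and $H'(0)=A>1$. Therefore
\begin{equation}\label{eq:H}
H(p)\ge Ap-Cp^2\qquad\text{and}\qquad H(p)-p\ge c\,p(1-p)\qquad\text{for }p\in[0,1].
\end{equation}

\emph{Step 2: the spread of $F$ is bounded.} Integrating the limit of \eqref{eq:tail} over $w\ge0$ gives
\[
\int_0^\infty(1-F)=\frac{\lambda\E X^2}{2}+\lambda\int_0^\infty(1-H(F)),
\]
where both integrals are finite. So $\int_0^\infty(H(F)-F)\le\E X^2/2$, and by \eqref{eq:H}
\begin{equation}\label{eq:spread}
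\int_0^\infty F(w)(1-F(w))\,dw\le C .
\end{equation}

\emph{Step 3: $F$ has mass near $h$.} Multiply \eqref{eq:fp} by $e^{-\theta w}$, integrate, and use \eqref{eq:theta}. This gives
\[
\frac{1-\lambda}{\theta}=\int_0^\infty e^{-\theta w}\Big(F(w)-\frac\lambda AH(F(w))\Big)dw .
\]
By \eqref{eq:H} and $F\ge1-\lambda$, the expression in brackets is at most $(1-\lambda)F+CF^2\le CF^2$. Since $1-\lambda=e^{-\theta h}$, we obtain
\[
1\le C\int_0^\infty e^{-\theta(w-h)}F(w)^2\,dw .
\]
Split this integral at $h+t$, where $t\ge0$. For $w\le h+t$, the bound \eqref{eq:leftL} gives $F(w)^2\le CF(h+t)^{1/2}e^{3\theta(w-h)/2}$. For $w>h+t$ we use $F\le1$. Thus
\[
1\le C\big(F(h+t)^{1/2}e^{\theta t/2}+e^{-\theta t}\big).
\]
Fix $t$, independently of $\lambda$, so that the second term contributes at most $1/2$. Then $F(h+t)\ge c$. Together with \eqref{eq:spread}, this gives
\[
\int_h^\infty(1-F)\le t+\frac1{F(h+t)}\int_{h+t}^\infty F(1-F)\le C .\qedhere
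\]
\end{proof}

\section{Optimality up to a Constant}\label{sec:const}

The logarithmic error in Theorem \ref{thm:gen} comes from the sum of $n$ equal terms in $\Lambda$. If we change each step of the recursion by one unit, this sum becomes geometric.

\begin{proof}[Proof of Theorem \ref{thm:const}]
In both cases $\sigma$ is unbounded. Fix a large constant $z_0\ge1$ with $\sigma(z_0)\ge2$.

For the lower bound, let
\begin{equation}\label{eq:plus}
z_{k+1}=z_k+\hat\sigma(z_k)+1 ,
\end{equation}
and let $n_-$ be the first index with $z_{n_-}>h$. Then $\hat S_k-z_k=-z_0-k$, so that $\Lambda(\hat S-z)\le C$. Proposition \ref{prop:count}(a) gives $R^*_\lambda\ge n_--C$.

For the upper bound, let instead
\begin{equation}\label{eq:minus}
z_{k+1}=z_k+\sigma(z_k)-1 ,
\end{equation}
which defines an increasing sequence. Let $n_+$ be the first index with $z_{n_+}\ge h+z_0$. Then $z_k-S_k=z_0-k$, so that $\Lambda(z-S)\le C$ and $S_{n_+}\ge h$. Propositions \ref{prop:count}(c) and \ref{prop:LL} give $\limsup_N\E Q\le n_++C$ under LL with SRPT. Since $(1-\lambda)n_+\le C$, we have $\overline R_\lambda\le n_++C$. It remains to bound $n_-$ from below and $n_+$ from above.

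(a) Here $\theta=A-1$ and $\sigma(z)=\theta z$. The recursion \eqref{eq:minus} becomes $z_{k+1}=Az_k-1$, with solution $z_k=1/\theta+A^k(z_0-1/\theta)$, where $z_0\ge2/\theta$. Hence $n_+\le\log_Ah+C$.

Since $\E[X;X>x]=(1+x)e^{-x}$, we have $\theta z\le\hat\sigma(z)\le\theta z+\log(1+z)+C$. So the sequence \eqref{eq:plus} satisfies $z_k\ge A^k$ and
\[
1\le\frac{z_{k+1}}{Az_k}\le1+\frac{\log(1+z_k)+C}{z_k}.
\]
The product of the right hand sides over $k$ converges. Hence $z_k\le CA^k$ and $n_-\ge\log_Ah-C$. Finally, $\log_Ah=\log_A\ell+O(1)$.

(b) The assumed tail bound gives $\sigma(z)\ge\exp((\theta z)^{1/p})$ for large $z$. If $z_0$ is large enough, the sequence \eqref{eq:minus} therefore satisfies $z_{k+1}\ge\exp(z_k^\alpha)$ with $\alpha=1/(2p)$. Then $v_k=\alpha z_k^\alpha/2$ satisfies $v_{k+1}\ge(\alpha/2)e^{2v_k}\ge e^{v_k}$. Hence $n_+\le\log^*h+C$.

From $\E[X;X>x]\le\E X^2/x$ we get $\hat\sigma(z)\le\E X^2\,e^{\theta z}$. If $z_0$ is large enough, the sequence \eqref{eq:plus} therefore satisfies $z_{k+1}\le e^{2\theta z_k}$. Then $v_k=4\theta z_k$ satisfies $v_{k+1}\le4\theta e^{v_k/2}\le e^{v_k}$. Hence $n_-\ge\log^*h-C$. Finally, $\log^*h=\log^*\frac1{1-\lambda}+O(1)$.
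\end{proof}

\section{Conclusions and Extensions}\label{sec:concl}

\subsection*{Conclusions}
Near critical load, random probing forces a typical server to hold at least about $\ell/\theta$ work, and LL achieves this minimum. The delay, however, depends on how many jobs carry that work. Random probing also limits how quickly the sizes of these jobs can increase from one to the next, and LL with SRPT packs the work as the recursion \eqref{eq:map} prescribes. For exponential sizes the optimal mean response time is $\log_A\ell+O(1)$, compared with about $\ell/(A-1)$ under LL with FCFS. The optimum diverges for every job size distribution, but for lognormal and Pareto sizes with finite variance it does so only at the rate of an iterated logarithm.

\subsection*{Extensions}
Our lower bound holds for every $N$ and needs only a finite mean job size. The matching upper bound is proved for finite variance and with $N\to\infty$ taken first. By Theorem \ref{thm:gen}(c), a bound on $\E(L-h)^+$ for finite $N$ would carry over directly to joint limits of $N$ and $\lambda$. Infinite variance needs a further argument, since the mean workload is then infinite.

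For finite variance distributions that satisfy neither the last condition of Theorem \ref{thm:LL} nor that of Theorem \ref{thm:const}(b), we determine the optimum only up to a factor two. We also do not know whether SQ($d$) with SRPT, or LL with a non-preemptive scheduler, attains \eqref{eq:intro}.

Finally, the lower bound relies on the requirement that a job joins a server it has probed. It does not apply to dispatchers that remember idle servers, such as the one in \cite{JIQ}. For $K>1$ it also relies on the random matching of the jobs in a batch to the selected servers.

\appendix
\section{Proof of Lemma \ref{lem:compare}}\label{app}

Write $a_k=\hat\sigma(\hat z_k)=\hat z_{k+1}-\hat z_k$, which is nondecreasing in $k$. Recall that every step of the sequence \eqref{eq:orbit} has length at least $\sigma(1)$.

Suppose first that $\E X^2<\infty$. By the Cauchy--Schwarz inequality, $\E[X;X>x]\le(\E X^2\,\bar G(x))^{1/2}$. Hence $\hat\sigma(z)\le\sigma(2z+c_0)$ with $c_0=\theta^{-1}\log\E X^2\ge0$. Once the sequence \eqref{eq:orbit} has reached $2\hat z_k+c_0$, each of its steps has length at least $a_k$. Two further steps therefore take it to $2\hat z_{k+1}+c_0$. It reaches $2\hat z_0+c_0$ in a constant number of steps, so $\nu\le2\hat\nu+C$.

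Now suppose that $\E\exp(X^\beta)<\infty$. Then $\E[X;X>x]\le C\exp(-x^\beta/2)$, so that $\hat\sigma(z)\le Cz^{1/\beta}$ for $z\ge1$. In particular
\begin{equation}\label{eq:poly}
\log(1+\hat z_{k+1})\le C\log(1+\hat z_k).
\end{equation}
For $z\ge1$ and $x=\sigma(z+C_1\log(1+z))$, the bounds \eqref{eq:quant} give
\[
\E[X;X>x]\le\hat\sigma(z+1)\,\bar G(x)+e^{-\theta(z+1)}\le e^{-\theta z}\big(\hat\sigma(z+1)(1+z)^{-\theta C_1}+e^{-\theta}\big).
\]
If the constant $C_1$ is large enough, the right hand side is at most $e^{-\theta z}$ for all $z\ge1$. Thus
\begin{equation}\label{eq:shift}
\hat\sigma(z)\le\sigma\big(z+C_1\log(1+z)\big),\qquad z\ge1 .
\end{equation}

Fix an integer $j\ge1$, and let $T_k$ be the sum of the $a_i$ over the multiples $i$ of $j$ with $0\le i<k$. Since the $a_i$ are nondecreasing, for $k\ge j$ we have
\[
jT_k\ge a_0+\dots+a_{k-j}=\hat z_{k-j+1}-1 .
\]
By \eqref{eq:poly}, $\log(1+\hat z_k)\le C^j\log(1+\hat z_{k-j+1})$. As $\hat z_k\to\infty$, there is a constant $b_j\ge0$, independent of $\lambda$, such that
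\[
b_j+T_k\ge C_1\log(1+\hat z_k)\qquad\text{for all }k\ge0 .
\]
Put $w_k=\hat z_k+b_j+T_k$. By \eqref{eq:shift}, once the sequence \eqref{eq:orbit} has reached $w_k$, each of its steps has length at least $a_k$. The difference $w_{k+1}-w_k$ equals $2a_k$ if $j$ divides $k$, and $a_k$ otherwise. So the sequence reaches $w_k$ within $\lceil b_j/\sigma(1)\rceil+k+\lceil k/j\rceil$ steps. Since $w_{\hat\nu}>h$, we obtain
\[
\hat\nu\le\nu\le(1+1/j)\,\hat\nu+b_j/\sigma(1)+2 .
\]
Letting $\lambda\to1^-$ and then $j\to\infty$ proves that $\nu/\hat\nu\to1$. \qed

\end{document}
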